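\documentclass[sigconf,nonacm]{acmart}

\AtEndPreamble{%
  \theoremstyle{acmdefinition}%
  \newtheorem{remark}[theorem]{Remark}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sm}[1]{{\textstyle\sum_{#1}}\,}
\newcommand{\prd}[1]{{\textstyle\prod_{#1}}\,}

\title{Natural numbers from integers via backward orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sattler and W\"arn showed that an integer type gives rise to a natural number type in a type theory with only $\Sigma$, $\mathsf{Id}$, extensional $\Pi$, and a two-element type with descent.
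We give a shorter proof under the same assumptions.
It rests on one observation: the step function of an integer recursion need not be invertible if the initial value has a backward orbit, and this orbit may be indexed by any type with an endofunction.
One application defines the positive integers and a second proves their induction principle.
No arithmetic, order relation, or partial functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Building the integers from the natural numbers is routine.
With power sets, so is the converse: one takes the least set of integers that contains zero and is closed under successor.
Predicative type theory has no such least subset.
It only has the universal property of the integers, which accepts an induction step if that step is invertible.
The task is to extract from this an induction principle that accepts every step.

This matters in homotopy type theory because the integers occur there unasked, as the loop space of the circle~\cite{kraus-von-raumer}.
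A solution thus derives a recursive inductive type from finite colimits.
The first solution is due to Rose~\cite{rose} and relies on univalent universes.
Sattler and W\"arn~\cite{sattler-warn}, who trace the question to Rijke and Shulman, removed the universes and gave two much shorter proofs.

Their direct proof is the simplest we know of.
It establishes an equivalence $\Z \simeq \Z \sqcup \Z$ and uses it to split $\Z$ into a negative, a middle, and a positive part.
It then defines subtraction and an order, studies restriction and extension of partial functions on initial segments, and obtains a type freely generated by the middle part and a successor.
A final rectification replaces the middle part by a single point.
Their indirect proof builds a small universe of codes and annotates elements with traces.

We prove the same theorem with one lemma in place of this machinery.
Suppose we want to iterate a map $s : X \to X$ over all integers, starting at $z : X$.
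For negative times, we need a preimage of $z$, a preimage of that, and so on.
Asking for a sequence of these seems to presuppose the natural numbers.
Our key observation is that \emph{any} type $K$ with a point and an endofunction may index the sequence.
The backward orbits indexed by $K$ form a type on which $s$ acts invertibly, so one such orbit is enough to start an integer recursion (Lemma~\ref{orbit-recursion}).
We apply this twice.
In Section~\ref{positive}, it lets us start a counter at time zero, and we call an integer positive if it agrees with the counter.
In Section~\ref{naturals}, it shows that the positive integers satisfy induction.

Several ingredients come from earlier work.
Passing to backward orbits to make a map invertible is the \emph{natural extension} of dynamical systems~\cite{rokhlin}.
Our proof of invertibility is an instance of the \emph{rolling rule} for fixpoints~\cite{fixpoint-calculus}; its use for the present problem and its proof by contracting singletons are from~\cite[Section~6]{sattler-warn}, where it is applied to partial functions.
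Three further ideas are adapted from~\cite{sattler-warn}: detecting signs with a type that contains a proper copy of itself, cutting out the natural numbers by a fixpoint equation, and deriving their elimination principle by taking products over fibers.
For the self-containing type, we use $\Z \to \two$ with the classical operators of finite difference and summation (for a stream reading of such operators, see~\cite{pavlovic-escardo}).
No result of~\cite{sattler-warn} is assumed below.
Unlike their direct proof, ours has not been checked in a proof assistant.

\section{Setting: type theory without universes}

Our type theory is that of~\cite{sattler-warn}.
It has intensional identity types, a unit type $\one$, and dependent sums and products, the last three with judgmental $\beta$ and $\eta$.
Function extensionality holds.
All rules and universal properties are understood to apply in every context.
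Notation follows~\cite{hottbook}, and we freely use the elementary facts found there on equivalences, contractible types, and identifications in dependent sums.
None of these facts involves universes or natural numbers.

\subsection{The two-element type}

There is a type $\two$ freely generated by elements $0$ and $1$.
It therefore has dependent elimination, with computation rules holding up to identification.
It is assumed to satisfy \emph{descent}: for any types $A_0$ and $A_1$, there is a family $C$ over $\two$ with $C(0) \simeq A_0$ and $C(1) \simeq A_1$.

\subsection{Standard consequences}

\paragraph{Empty types}

Put $\zero \defeq (0 = 1)$, and call $A$ \emph{empty} if we have $\neg A \defeq (A \to \zero)$.
Given an element of $\zero$, descent and transport make any type equivalent to $\one$.
Hence any two empty types are equivalent, and a dependent product over an empty type is contractible.

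\paragraph{Coproducts}

With $C$ as above, $A_0 \sqcup A_1 \defeq \sm{b:\two} C(b)$ has coprojections $\tau_0$ and $\tau_1$ and inherits dependent elimination from $\two$.
An empty summand may be dropped up to equivalence.
The coprojections are \emph{disjoint}, as an identification $\tau_0(a_0) = \tau_1(a_1)$ projects to $0 = 1$.
They are also \emph{embeddings}, meaning
\[
(\tau_i(a) = \tau_i(a')) \simeq (a = a').
\]
This holds because $0 = 0$ and $1 = 1$ are contractible, which one sees by noting that the families given by descent for $(\one, \zero)$ and $(\zero, \one)$ have contractible total types.

\section{Algebras and their sections}

An \emph{algebra} is a type $X$ with an element $z : X$ and a map $s : X \to X$.
It is an \emph{integer algebra} if $s$ is an equivalence.
The type $\Hom(X, Y)$ of \emph{morphisms} consists of triples $(f, \alpha, \beta)$ with $f : X \to Y$, $\alpha : f(z) = z$, and $\beta_x : f(s(x)) = s(f(x))$ for $x : X$.
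There are evident identity morphisms and composites.
A \emph{natural number type} is an algebra $X$ with $\Hom(X, Y)$ contractible for every algebra $Y$.
An \emph{integer type} is an integer algebra $X$ with $\Hom(X, Y)$ contractible for every integer algebra $Y$.

An algebra \emph{displayed} over $X$ is a family $A$ over $X$ with an element $z_A : A(z)$ and maps $s_A : A(x) \to A(s(x))$ for $x : X$.
Its \emph{total algebra} $\Sigma A$ is $\sm{x:X} A(x)$ with element $(z, z_A)$ and map $(x, a) \mapsto (s(x), s_A(a))$.
A \emph{section} of $A$ is a function $h : \prd{x:X} A(x)$ with $h(z) = z_A$ and $h(s(x)) = s_A(h(x))$ for $x : X$.

From now on, we fix an integer type $\Z$ with element $Z$ and automorphism $S$.
The next two lemmas are the usual comparison of initiality with induction (compare~\cite{awodey-gambino-sojakova}).
We include their proofs for completeness.

\begin{lemma}
\label{sections-give-initial}
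If every algebra displayed over $X$ has a section, then $X$ is a natural number type.
\end{lemma}

\begin{proof}
Let $Y$ be an algebra.
A section of the constant family $Y$ is a morphism $X \to Y$.
By function extensionality, to identify morphisms $(f, \alpha, \beta)$ and $(f', \alpha', \beta')$ is to give $H : \prd{x:X} f(x) = f'(x)$ with
\[
H(z) = \alpha \cdot \alpha'^{-1},
\qquad
H(s(x)) = \beta_x \cdot \ap_s(H(x)) \cdot (\beta'_x)^{-1}.
\]
This is a section of a displayed algebra with fibers $f(x) = f'(x)$.
\end{proof}

\begin{lemma}
\label{morphism-gives-section}
Let $A$ be an algebra displayed over $\Z$.
If there is a morphism $\Z \to \Sigma A$, then $A$ has a section.
\end{lemma}

\begin{proof}
For $\varphi \equiv (f, \alpha, \beta)$ in $\Hom(\Z, \Z)$, let $D(\varphi)$ be the type of $h : \prd{x:\Z} A(f(x))$ together with identifications
\[
\alpha_*(h(Z)) = z_A,
\qquad
(\beta_x)_*(h(S(x))) = s_A(h(x)).
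\]
Splitting a morphism $\Z \to \Sigma A$ into its two components gives some $\varphi$ and an element of $D(\varphi)$.
Since $\Hom(\Z, \Z)$ is contractible, we may transport this element to $D(\id)$, the type of sections of $A$.
\end{proof}

Our aim is the main theorem of~\cite{sattler-warn}.

\begin{theorem}
\label{main}
If there is an integer type, then there is a natural number type.
\end{theorem}

We make no truncation assumption on $\Z$ or on any algebra.

\section{Integer recursion via backward orbits}
\label{orbits}

\begin{definition}
A \emph{backward orbit} of an algebra $X$ consists of a type $K$, an element $k_0 : K$, and maps $p : K \to K$ and $o : K \to X$ such that
\[
o(k_0) = z,
\qquad
s(o(p(k))) = o(k) \quad \text{for $k : K$.}
\]
\end{definition}

One should read $p$ as going one step back in time.
Nothing is required of it; in particular, $K$ need not be generated by $k_0$ and $p$.

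\begin{lemma}
\label{orbit-recursion}
If an algebra $X$ has a backward orbit, then there is a morphism $\Z \to X$.
\end{lemma}

\begin{proof}
Consider the types
\begin{align*}
E &\defeq \sm{f : K \to X} (s \circ f \circ p = f),\\
R &\defeq \sm{f, g : K \to X} (s \circ f = g) \times (g \circ p = f).
\end{align*}
In $R$, we can contract $g$ with the first identification, or $f$ with the second.
Either way, what remains is $E$.
That is, we have two equivalences $j_1, j_2 : E \to R$, namely
\begin{align*}
j_1(f, e) &\defeq (f,\; s \circ f,\; \refl,\; e),\\
j_2(g, e) &\defeq (g \circ p,\; g,\; e,\; \refl).
\end{align*}
Let $T \defeq j_2^{-1} \circ j_1$, an automorphism of $E$.
For $u : E$, the second components of $j_2(T(u)) = j_1(u)$ give
\begin{equation}
\label{shift}
\fst(T(u)) = s \circ \fst(u).
\end{equation}
By function extensionality, $o$ defines an element of $E$.
With this element and $T$, the type $E$ is an integer algebra, so it receives a morphism from $\Z$.
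The map $u \mapsto \fst(u)(k_0)$ is a morphism $E \to X$ by $o(k_0) = z$ and~\eqref{shift}.
Compose the two.
\end{proof}

For displayed algebras, a backward orbit comes for free if the fibers are trivial in the past.

\begin{corollary}
\label{one-way-induction}
Let $A$ be an algebra displayed over $\Z$.
Let $L$ be a family over $\Z$ with an element $l_0 : L(Z)$ and maps $L(S(x)) \to L(x)$, and suppose that $L(x)$ implies that $A(x)$ is contractible.
Then $A$ has a section.
\end{corollary}

\begin{proof}
By Lemmas~\ref{morphism-gives-section} and~\ref{orbit-recursion}, it suffices to find a backward orbit of $\Sigma A$.
Take $K \defeq \sm{x:\Z} L(x)$ and $k_0 \defeq (Z, l_0)$.
Let $p(x, l)$ be $S^{-1}(x)$ paired with the image of $l$ under
\[
L(x) \simeq L(S(S^{-1}(x))) \to L(S^{-1}(x)).
\]
Let $o(x, l)$ be $x$ paired with the center of $A(x)$ provided by $l$.
As $A(x)$ is contractible, an element of $\Sigma A$ is equal to $o(x, l)$ as soon as its first component is equal to $x$.
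The two required equations thus follow from $Z = Z$ and $S(S^{-1}(x)) = x$.
\end{proof}

\section{The positive integers}
\label{positive}

We want a counter that is idle up to time $Z$ and runs from then on.
Its idle states have to supply a backward orbit.
We take them from
\[
W \defeq (\Z \to \two).
\]
Write $\oplus$ for addition modulo two on $\two$, and define the \emph{difference} $\Delta(w) : W$ of $w : W$ by $\Delta(w)(x) \defeq w(x) \oplus w(S(x))$.

\begin{lemma}
\label{summation}
There is $I : W \to W$ with $I(w)(Z) = 0$ and $\Delta(I(w)) = w$ for all $w : W$.
\end{lemma}

\begin{proof}
Given $w$, consider the algebra displayed over $\Z$ with constant fiber $\two$, element $0$, and map $b \mapsto b \oplus w(x)$ over $x$.
These maps are involutions, so the total algebra is an integer algebra and receives a morphism from $\Z$.
Lemma~\ref{morphism-gives-section} gives a section $I(w)$, which satisfies
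\[
I(w)(Z) = 0,
\qquad
I(w)(S(x)) = I(w)(x) \oplus w(x).
\]
The second equation yields $\Delta(I(w))(x) = w(x)$.
\end{proof}

\begin{proposition}
\label{recurrence}
There is a family $N$ over $\Z$ with $N(Z)$ empty and with equivalences
\[
e_x : (Z = x) \sqcup N(x) \simeq N(S(x))
\qquad \text{for $x : \Z$.}
\]
\end{proposition}

\begin{proof}
Let $w_1 : W$ be constantly $1$.
Make $W \sqcup \Z$ an algebra with element $\tau_0(w_1)$ and
\begin{align*}
s(\tau_0(w)) &= \tau_0(\Delta(w)) && \text{if $w(Z) = 0$,}\\
s(\tau_0(w)) &= \tau_1(S(Z)) && \text{if $w(Z) = 1$,}\\
s(\tau_1(y)) &= \tau_1(S(y)).
\end{align*}
Lemma~\ref{summation} gives $s(\tau_0(I(w))) = \tau_0(w)$, so $(W, w_1, I, \tau_0)$ is a backward orbit.
By Lemma~\ref{orbit-recursion}, we have $g : \Z \to W \sqcup \Z$ with $g(Z) = \tau_0(w_1)$ and $g(S(x)) = s(g(x))$.
Define
\[
N(x) \defeq \bigl(g(x) = \tau_1(x)\bigr).
\]
Then $N(Z)$ is empty by disjointness, and
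\[
N(S(x)) \simeq \bigl(s(g(x)) = \tau_1(S(x))\bigr).
\]
We construct $e_x$ by case distinction on $g(x)$.
\begin{itemize}
\item
Suppose $g(x) = \tau_1(y)$.
Then $Z = x$ is empty because $g(Z) = \tau_0(w_1)$.
As $\tau_1$ and $S$ are embeddings,
\[
N(S(x)) \simeq \bigl(\tau_1(S(y)) = \tau_1(S(x))\bigr) \simeq (y = x) \simeq N(x).
\]
\item
Suppose $g(x) = \tau_0(w)$ with $w(Z) = 1$.
Then $N(x)$ is empty, and
\[
N(S(x)) \simeq \bigl(\tau_1(S(Z)) = \tau_1(S(x))\bigr) \simeq (Z = x).
\]
\item
Suppose $g(x) = \tau_0(w)$ with $w(Z) = 0$.
Then $N(x)$ and $N(S(x))$ are empty by disjointness.
So is $Z = x$, since it would give $w = w_1$ and hence $0 = 1$.
\qedhere
\end{itemize}
\end{proof}

\begin{remark}
In the set model, $g(-n) = \tau_0(I^n(w_1))$ for $n \geq 0$ and $g(n) = \tau_1(n)$ for $n > 0$.
There, $N(x)$ says that $x$ is positive.
\end{remark}

\section{Defining the natural numbers}
\label{naturals}

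From here on, we use only the statement of Proposition~\ref{recurrence}, not the definitions of $N$ and $e_x$.
We define the algebra
\[
\N \defeq \sm{x:\Z} N(x)
\]
with
\[
z \defeq \bigl(S(Z), e_Z(\tau_0(\refl))\bigr),
\qquad
s(x, n) \defeq \bigl(S(x), e_x(\tau_1(n))\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sections-give-initial}, it suffices to find a section of any algebra $B$ displayed over $\N$.
For $x : \Z$, put
\[
A(x) \defeq \prd{n : N(x)} B(x, n).
\]
This type is contractible whenever $N(x)$ is empty.
In particular, we have an element $z_A : A(Z)$.

Next, given $a : A(x)$, we define $s_A(a) : A(S(x))$.
Since $e_x$ is an equivalence, we may prescribe its values separately on the elements $e_x(\tau_0(q))$ for $q : Z = x$ and $e_x(\tau_1(n))$ for $n : N(x)$.
In the first case, path induction reduces us to $x \equiv Z$ and $q \equiv \refl$, where we take $z_B$.
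In the second case, we take $s_B(a(n))$.
We obtain
\begin{align}
s_A(a)(e_Z(\tau_0(\refl))) &= z_B && \text{for $a : A(Z)$,} \label{step-zero}\\
s_A(a)(e_x(\tau_1(n))) &= s_B(a(n)) && \text{for $a : A(x)$.} \label{step-succ}
\end{align}

This makes $A$ an algebra displayed over $\Z$.
Corollary~\ref{one-way-induction} applies with $L(x) \defeq \neg N(x)$: we have $L(Z)$, and precomposition with $e_x \circ \tau_1$ gives $L(S(x)) \to L(x)$.
Let $h$ be the resulting section of $A$, and put $b(x, n) \defeq h(x)(n)$.
From $h(S(x)) = s_A(h(x))$ together with \eqref{step-zero} and~\eqref{step-succ}, we get
\begin{align*}
b(z) &= s_A(h(Z))(e_Z(\tau_0(\refl))) = z_B,\\
b(s(x, n)) &= s_A(h(x))(e_x(\tau_1(n))) = s_B(b(x, n)).
\end{align*}
Thus $b$ is a section of $B$.
\end{proof}

\end{document}
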